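\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal R}
\newcommand{\kRP}{\mathcal R^{Ric_k>0}}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\hocolim}{hocolim}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Infinite loop space structures for intermediate curvatures}
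\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge3$ and $2\le k\le n$, we prove that the space of metrics of $k$-positive Ricci curvature on $S^n$ is an $E_{n+1}$-space, so that its round component is an $(n+1)$-fold loop space. If $k\ge7$, or if $n\ge5$ and $k\ge\lfloor n/2\rfloor+2$, the whole space is an $E_\infty$-space and the round component is an infinite loop space. The geometric input is a new surgery theorem: for $k\ge7$, this curvature condition survives surgeries up to the middle dimension, however large $n$ is.
\end{abstract}

\section{Introduction}

When a curvature condition survives connected sums, the space of metrics on a sphere which satisfy it acquires a product. One can then ask how commutative the product is, or how often the space can be delooped. We study this question for conditions lying between positive scalar and positive Ricci curvature.

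Recall that an $E_r$-space is, up to weak equivalence, an algebra over the operad of little $r$-discs, and that $E_\infty$-spaces are the limiting case. The path components of an $E_r$-space form a monoid. By the recognition principle \cite{May}, the unit component and the union of the invertible components are weakly equivalent to $r$-fold loop spaces, and to infinite loop spaces if $r=\infty$.

For positive scalar curvature on $S^n$, $n\ge 3$, Walsh \cite{Wa} constructed an $E_n$-structure. Ebert and Randal-Williams \cite{ERW} proved that for $n\ge6$ the invertible components form an infinite loop space, and they point out that their result does not cover the whole space. Frenck \cite{Fr} found $H$-space structures for manifolds other than spheres. The conditions considered here are due to Wolfson \cite{Wo}.

\begin{definition}
A metric has \emph{$k$-positive Ricci curvature}, written $Ric_k>0$, if at each point the $k$ lowest Ricci eigenvalues have positive sum. The space of such metrics on $M$, with the smooth topology, is $\kRP(M)$.
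\end{definition}

In dimension $n$, the cases $k=1$ and $k=n$ are positive Ricci and positive scalar curvature. Walsh and Wraith \cite{WW} proved that for $n\ge3$ and $2\le k\le n$ the space $\kRP(S^n)$ is a homotopy commutative, homotopy associative $H$-space whose round component is an $n$-fold loop space. We know of no further delooping for $k<n$ in the literature. Our main results are the following.

\begin{thmA}
For $n\ge3$ and $2\le k\le n$, the space $\kRP(S^n)$ is an $E_{n+1}$-space. The product is connected sum and the unit is the round metric.
\end{thmA}

\begin{thmB}
For $n\ge5$ and $\min\{7,\lfloor n/2\rfloor+2\}\le k\le n$, the space $\kRP(S^n)$ is an $E_\infty$-space, with the same product and unit up to homotopy.
\end{thmB}

\begin{corC}
For $n\ge3$ and $2\le k\le n$, the path component of the round metric in $\kRP(S^n)$ is weakly equivalent to an $(n+1)$-fold loop space. In the range of Theorem B, and so whenever $7\le k\le n$, it is weakly equivalent to an infinite loop space. The same holds for the union of the invertible components.
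\end{corC}

For $k=n$, Theorem B extends the result of \cite{ERW} on spheres to the whole space of metrics and to dimension five. We compare our structures with earlier ones only at the level of the product.

Theorem B needs surgeries in the middle dimension. Consider a surgery on $S^p\times D^{m+1}\subset M^n$, where $n=p+m+1$ and $m\ge2$. Wolfson \cite{Wo} and Hoelzel \cite{Ho} showed that it preserves $Ric_k>0$ if $p\le k-2$. Korda{\ss} \cite{Ko} proved the parametrized version, extending work of Gromov--Lawson \cite{GL}, Schoen--Yau \cite{SY} and Chernysh \cite{Ch} on scalar curvature. These theorems reach the middle dimension only when $k\ge\lfloor n/2\rfloor+2$, and a bound of this kind also appears in the work of Frenck and Korda{\ss} \cite{FK}. We remove the dependence on $n$.

\begin{definition}
The pair $(p,m)$ is \emph{admissible} for $k\ge2$ if $m\ge2$ and
\[
p\le k-2\qquad\text{or}\qquad 4(k-1)(p-1)<(k-2)^2m .
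\]
\end{definition}

\begin{thmD}
Let $(p,m)$ be admissible for $k$, where $2\le k\le n=p+m+1$, and let $S^p\times D^{m+1}$ be embedded in the interior of a compact manifold $M^n$. The metrics which restrict on it to the product of the round metric and a fixed torpedo metric form a subspace of $\kRP(M)$ whose inclusion is a weak equivalence.

Consequently surgery on $S^p\times D^{m+1}$ preserves the existence of a metric with $Ric_k>0$. If $(m,p)$ is also admissible, it preserves the weak homotopy type of $\kRP(M)$.
\end{thmD}

For $k\ge7$ we have $(k-2)^2>4(k-1)$, so every pair with $m\ge 2$ and $p\le m+1$ is admissible. For another illustration, let $B^d$ be any closed manifold. A handle decomposition of $B\times D^{m+1}$ shows that $B\times S^m$ admits $Ric_3>0$ whenever $m\ge2$ and $m>8(d-2)$. By a different, perturbative method, Chen and Zhang \cite{CZ} recently found metrics with $Ric_k>0$ on $T^k\times S^m$ for all $k,m\ge2$. When $p=k-1$ our inequality reads $m>4(k-1)/(k-2)$. This is the constant of the conformal Laplacian in dimension $k$, which is also the threshold in the work of Antonelli, Frenck and Hanke \cite{AFH} on spectral scalar curvature.

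Section 2 proves Theorem D. The new feature of the neck is that the sphere $S^p$ expands as the normal sphere shrinks. This makes the Ricci curvature along $S^p$ large enough to pay for the one negative eigenvalue.

Section 3 proves Theorem A by identifying $\kRP(S^n)$ with the endomorphisms of the unit in an $E_n$-monoidal $\infty$-category. This category is a one-object version of the concordance category of \cite{ERW}.

Section 4 proves Theorem B. As in \cite{ERW}, the space of metrics appears as the fibre of a map which forgets the metric. Our base space is a space of manifolds modulo surgery in the style of Madsen and Weiss \cite{MW}, and we analyse it with the induction on handle index used by Galatius and Randal-Williams \cite{GRW2}. The idea that an operad of manifolds which is insensitive to the number of boundary spheres produces infinite loop spaces is Tillmann's \cite{Ti}; see also \cite{BBPTY}.

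One would like Theorem B for every $k\ge2$, and we have not proved that. Section \ref{remaining} shows why symmetric necks cannot do better. Nor do we settle the case $k=1$, raised in \cite{WW}.

\begin{question}
For $2\le k\le6$ and large $n$, is the round component of $\kRP(S^n)$ an infinite loop space?
\end{question}

\section{Spaces of $k$-positive Ricci metrics}

We fix $k$ and abbreviate $\kRP(M)$ to $\R(M)$. Boundaries are collared. Metrics in $\R(M)$ agree to infinite order along $\partial M$ with a given product metric, and diffeomorphisms respect collars to infinite order. Unless we say otherwise, the cross-section of the product metric is a unit sphere or a product of two unit spheres.

For a symmetric form $A$ on a Euclidean space, let $s_k(A)$ be the sum of its $k$ lowest eigenvalues. This is the least trace of $A$ on a $k$-plane, so $s_k$ is concave and $s_k(A+A')\ge s_k(A)+s_k(A')$.

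Fix an admissible pair $(p,m)$. Note that if $p\ge k-1$, then $k\ge3$ and $p\ge2$. Let $N=S^p$ if $p\geq 1$. If $p=0$ let $N$ be a single point; Theorem D for $S^0$ follows by applying the result for a point twice. Write $U=N\times D^{m+1}$, with coordinates $(x,y)$. A metric is \emph{invariant} if it is preserved by $O(p+1)\times O(m+1)$. Away from $N$ it then has the form
\[
ds^2+h(s)^2ds_p^2+f(s)^2ds_m^2,
\]
where $ds_j^2$ is the unit round metric on $S^j$. Its Ricci eigenvalues, with multiplicities $1$, $p$ and $m$, are
\begin{equation}\label{warp}
\begin{split}
\Ric_s&=-p\frac{h''}h-m\frac{f''}f,\\
\Ric_x&=-\frac{h''}h+(p-1)\frac{1-h'^2}{h^2}-m\frac{h'f'}{hf},\\
\Ric_\theta&=-\frac{f''}f+(m-1)\frac{1-f'^2}{f^2}-p\frac{h'f'}{hf}.
\end{split}
\end{equation}
We call the metric a \emph{cylinder} where $h$ and $f$ are constant. By admissibility, cylinders satisfy
\begin{equation}\label{cyl}
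s_k(\Ric)\ge\min\{h^{-2},f^{-2}\}.
\end{equation}

A \emph{torpedo} $g_{tor}$ is a metric $dr^2+f(r)^2ds^2_m$ on a disc, with $f''\le0$, $f=\sin r$ near the centre and $f=1$ near the boundary. The metrics $ds_p^2+g_{tor}$ on $U$ and $g_{tor}+ds_m^2$ on $D^{p+1}\times S^m$ have nonnegative Ricci curvature. At most one eigenvalue vanishes, or two if $p=1$. Hence both have $Ric_k>0$.

The first lemma is a form of the familiar stretching argument; compare \cite{GL,WW}.

\begin{lemma}[Stretching lemma]\label{stretch}
Let $e$ be an invariant metric with $Ric_k>0$ on $N\times S^m\times[0,1]$ which is a cylinder near each end. Attaching $e$ to a boundary component is a homotopy equivalence between the corresponding spaces of metrics.
\end{lemma}

\begin{proof}
Replace $ds^2$ by $\lambda^2ds^2$, with $\lambda\ge1$. By \eqref{warp}, each eigenvalue becomes $\lambda^{-2}$ times its old value plus $1-\lambda^{-2}$ times its value for the cylinder with the same radii. So stretching preserves $Ric_k>0$.

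Let $\bar e$ be the mirror image of $e$. Each of $e\cup\bar e$ and $\bar e\cup e$ has the same radii at both ends. Stretch it, and then deform $h$ and $f$ linearly to these constants. The terms in \eqref{warp} involving derivatives are $O(\lambda^{-2})$, so for large $\lambda$ this also preserves $Ric_k>0$. Thus both composites are isotopic to cylinders through metrics which are unchanged near the ends. Attaching a cylinder is a homotopy equivalence, as one sees by shrinking its length to zero.
\end{proof}

\begin{proposition}[Neck construction]\label{neck}
Let $\K$ be a compact set of metrics with $Ric_k>0$ on $U$, with no boundary condition. There is a homotopy $\Phi_t$, $t\in[0,1]$, through such metrics, starting at the inclusion of $\K$, such that:
\begin{enumerate}
\item[(i)] $\Phi_t(g)=g$ on a fixed neighbourhood of $\partial U$;
\item[(ii)] if $g$ is invariant, so is $\Phi_1(g)$;
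\item[(iii)] on a smaller tube $U'$ about $N$, all the $\Phi_1(g)$ equal one invariant metric, which is a cylinder near $\partial U'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le\beta<1$ put $\xi_\beta=m-1-(n-2)\beta$. Let $\Lambda_\beta$ denote a symmetric form with eigenvalues
\[
-p\ \ (\text{once}),\qquad \xi_\beta\ \ (p\text{ times}),\qquad \xi_\beta+n-2\ \ (m\text{ times}).
\]
These are listed in increasing order and are nonincreasing in $\beta$. We choose $\alpha\in(0,1)$ with $s_k(\Lambda_\alpha)>0$.

If $p\le k-2$, then $s_k(\Lambda_0)\ge(k-1)(m-1)-p>0$, and any small $\alpha$ will do. If $p\ge k-1$, take $\alpha=2/k$. In this case $s_k(\Lambda_\alpha)=(k-1)\xi_\alpha-p$, and admissibility gives
\begin{align*}
k(k-2)s_k(\Lambda_\alpha)&=(k-1)(k-2)^2(m-1)-(k-2)(3k-2)p\\
&>4(k-1)^2(p-1)-(k-1)(k-2)^2-(k-2)(3k-2)p\\
&=k^2(p-k+1)\ \ge\ 0 .
\end{align*}
Put $\rho=\alpha/(1-\alpha)$, which equals $2/(k-2)$ in the second case.

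The deformation has three steps. All of them involve a small number $\epsilon>0$, which is chosen last. No other constant depends on it.

\smallskip
\noindent\emph{Step 1: a conformal change.}
Let $g_0=ds_p^2+|dy|^2$, and let $\K'$ be the compact set of all $g_\sigma=(1-\sigma)g+\sigma g_0$ with $g\in\K$ and $\sigma\in[0,1]$. For $g\in\K'$ let $r=r_g(x,y)$ be the $g$-length of $y$ in the normal space $T_{(x,0)}U/T_xN$.

The function $r^2/2$ is smooth and vanishes to second order on $N$. Its Hessian there is the orthogonal projection onto the normal space. Hence, up to errors $O(r)$, the covector $dr$ has unit length and $r\nabla^2r$ is a projection of rank $m$ which annihilates $\nabla r$. The errors are uniform on $\K'$.

Let $\phi=\phi(r)$ and suppose that $\beta=-r\phi'$ takes values in $[0,\alpha]$. The formula
\[
\Ric(e^{2\phi}g)=\Ric(g)-(n-2)(\nabla^2\phi-d\phi\otimes d\phi)-\bigl(\Delta\phi+(n-2)|d\phi|^2\bigr)g
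\]
becomes
\[
\Ric(e^{2\phi}g)=\Ric(g)+\frac{\beta}{r^2}\bigl(\Lambda_\beta+O(r)\bigr)+\frac{\beta'}{r}\bigl((n-2)\,dr\otimes dr+|dr|^2g\bigr).
\]
So there are $r_1,\delta_0,c_1>0$ such that, for $g\in\K'$ and $0<r\le r_1$,
\begin{equation}\label{conf}
r\beta'\ge-\delta_0\beta\quad\Longrightarrow\quad s_k\bigl(\Ric(e^{2\phi}g)\bigr)\ge s_k(\Ric(g))+c_1\beta r^{-2}.
\end{equation}
Here eigenvalues are taken with respect to $g$, and $\{r\le r_1\}$ lies in the interior of $U$.

Fix a smooth nondecreasing function $\zeta$ on $[0,\infty)$ with $\zeta(u)=u^2$ near $0$ and $\zeta(u)=1$ for $u\ge1$. We choose $\beta$ as follows, working towards $N$.

For $r\ge r_1$ put $\beta=\phi=0$. On $[r_1/2,r_1]$ let $\beta$ rise to a positive constant so small that $e^{2t\phi}g$ has $Ric_k>0$ there for all $g\in\K$ and $t\in[0,1]$. As $r$ decreases further, let $\beta$ rise subject to $r\beta'\ge-\delta_0\beta$, until it reaches $\alpha$ at some $r_2>0$. For $r\le r_2$ put $\beta=\alpha\zeta(r/\epsilon)$, where $\epsilon<r_2$.

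Then $\phi(r_g)$ is smooth on $U$. Applying \eqref{conf} to $t\beta$ shows that $e^{2t\phi}g$ has $Ric_k>0$ for all $g\in\K$ and $t\in[0,1]$. This is the first homotopy. For $r\le r_2$ we have $e^\phi=C\psi_\epsilon(r)$, where $C$ is independent of $g$ and $\epsilon$, and $\psi_\epsilon$ is defined by
\[
-r\psi_\epsilon'/\psi_\epsilon=\alpha\zeta(r/\epsilon),\qquad \psi_\epsilon(r)=r^{-\alpha}\ \text{ for }r\ge\epsilon .
\]

\smallskip
\noindent\emph{Step 2: removing the dependence on $g$.}
For $g\in\K'$ put $\widehat g=\psi_\epsilon(r_g)^2g$. The function $\zeta(r/\epsilon)/r^2$ is at least a constant times $(r+\epsilon)^{-2}$. Moreover $\Ric(g)$ is bounded and $r_g$ is comparable to $|y|$. By \eqref{conf} there are therefore $r_3,c_2>0$ with
\begin{equation}\label{margin}
s_k(\Ric(\widehat g))\ge c_2(|y|+\epsilon)^{-2}\qquad\text{for }g\in\K'\text{ and }|y|,\epsilon\le r_3 .
\end{equation}
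We may assume that $r_3<1$ and that $r_g\le r_2$ wherever $|y|\le r_3$.

Given $\delta>0$, there are $r_4\in(0,r_3)$ and a function $\chi$ with values in $[0,1]$ such that $\chi=1$ on $[0,r_4]$, $\chi=0$ near $r_3$, and $|r\chi'|+|r^2\chi''|\le\delta$. For $g\in\K$ and $t\in[0,1]$, replace the metric on $\{|y|\le r_3\}$ by
\[
G_t=C^{2-2\sigma}\,\widehat{g_\sigma}\,\Big|_{\sigma=t\chi(|y|)} .
\]
At $t=0$, and near $|y|=r_3$, this is the result of Step 1. For $|y|\le r_4$ it has $Ric_k>0$ by \eqref{margin}.

Take $\epsilon$ so small that $r_g\ge\epsilon$ on $\{|y|\ge r_4/2\}$ for all $g\in\K'$. Near a point $z$ with $r_4\le|y(z)|\le r_3$, dilate the coordinates by $1/|y(z)|$ and multiply all metrics by $|y(z)|^{2\alpha-2}$. The metrics $C^{2-2\sigma}\widehat{g_\sigma}$ and their inverses are then bounded in $C^2$, jointly in $\sigma$ and the coordinates. By \eqref{margin} they have a positive lower bound for $s_k(\Ric)$. These bounds do not depend on $z,g,\delta$ or $\epsilon$. The $2$-jet of $G_t$ at $z$ differs by $O(\delta)$ from the one obtained by freezing $\sigma$ at its value at $z$. So $G_t$ has $Ric_k>0$ if $\delta$ is small.

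On $\{|y|\le r_4\}$ we have $G_1=\psi_\epsilon(|y|)^2g_0$, whatever $g$ is.

\smallskip
\noindent\emph{Step 3: creating a cylinder.}
Put $\tau=-(1-\alpha)\log|y|>0$. For $\epsilon\le|y|\le r_4$ the metric now has the form
\[
g_\nu=\nu(\tau)^{-1}d\tau^2+e^{2\rho\tau}ds_p^2+e^{-2\tau}ds_m^2,
\]
with $\nu=\nu_0:=(1-\alpha)^2e^{2\tau}$. For any positive function $\nu$, put
\[
\gamma=\frac1{2\nu}\frac{d\nu}{d\tau},\qquad c=e^{-\tau}\sqrt\nu,\qquad \eta=m-p\rho .
\]
By \eqref{warp}, the eigenvalues of $g_\nu$ are $\nu R_s$, $\nu R_x+(p-1)e^{-2\rho\tau}$ and $\nu R_\theta$, where
\[
R_s=\eta\gamma-m-p\rho^2,\qquad R_x=\rho(\eta-\gamma),\qquad R_\theta=\gamma-\eta+(m-1)c^{-2}.
\]
The eigenvalues are affine in $(\nu,d\nu/d\tau)$. Hence the functions $\nu$ for which $g_\nu$ has $Ric_k>0$ form a convex set. In lower bounds we may drop the term $(p-1)e^{-2\rho\tau}$, which is nonnegative whenever it occurs.

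We claim that there are $\delta_1,c_0>0$ such that $g_\nu$ has $Ric_k>0$ wherever one of the following holds:
\begin{enumerate}
\item[(a)] $|\gamma-1|\le\delta_1$ and $c\le1-\alpha$;
\item[(b)] $-\rho-\delta_1\le\gamma\le1+\delta_1$ and $c\le c_0$.
\end{enumerate}
At $\gamma=1$ and $c=1-\alpha$, the numbers $R_s,R_x,R_\theta$ are $\rho(1+\rho)$ times the eigenvalues of $\Lambda_\alpha$. Decreasing $c$ only increases $R_\theta$, so (a) follows.

For (b), note that $R_\theta\to\infty$ as $c\to0$. If $p\le k-2$, any $k$ eigenvalues include an $R_\theta$, and we are done. If $p\ge k-1$, it is enough that $R_x$ and $R_s+(k-1)R_x$ be positive for $\gamma\in[-\rho,1]$. Both are affine in $\gamma$, and both are positive at $\gamma=1$ because $(k-1)\xi_\alpha>p$. At $\gamma=-\rho$ the first is larger still, and the second equals
\[
(k-2)m\rho-m-(k-1)(p-1)\rho^2=m-\frac{4(k-1)(p-1)}{(k-2)^2}>0 .
\]
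This proves the claim.

The logarithmic derivatives of $c$ and of $\nu e^{2\rho\tau}$ are $\gamma-1$ and $2(\gamma+\rho)$. Starting from $\nu=\nu_0$ just inside $|y|=r_4$, define $\nu$ by prescribing $\gamma$ in four stages:
\begin{itemize}
\item $\gamma=1-\delta_1$, until $c<c_0$;
\item $\gamma=-\rho-\delta_1$, until $\nu e^{2\rho\tau}$ is as small as required below;
\item $\gamma=0$, on an interval $\mathcal J$ of length one;
\item $\gamma=1+\delta_1$, until $c$ returns to $1-\alpha$.
\end{itemize}
Use short smooth transitions between these values, and finish with $\gamma=1$ and $\nu=\nu_0$. Then (a) or (b) holds everywhere. Choose $\epsilon$ so small that all of this happens in $\{|y|>\epsilon\}$. By convexity, $(1-t)\nu_0+t\nu$ gives a homotopy through metrics with $Ric_k>0$.

Finally, let $\omega:\mathcal J\to\mathcal J$ be a translate of a fixed smooth function which is the identity near the endpoints and constant near the midpoint. On $\mathcal J$, replace $\tau$ in the two warping functions by $(1-t)\tau+t\omega(\tau)$. Since $\nu$ is constant there, the terms of \eqref{warp} involving derivatives are $O(\nu)$. By \eqref{cyl}, the remaining terms contribute at least $e^{-2\rho(\tau+1)}$ to $s_k$. So $Ric_k>0$ persists if $\nu e^{2\rho\tau}$ was made small enough. At $t=1$ the metric is a cylinder near the midpoint of $\mathcal J$, and we let $U'$ be the tube bounded by that level.

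All three steps are continuous in $g$, are supported away from $\partial U$, and preserve invariance.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $A\subset\R(M)$ consist of the metrics equal to $ds_p^2+g_{tor}$ on $U$. Given a compact set $K\subset\R(M)$, apply Proposition \ref{neck} to
\[
\K=K|_U\cup\{ds_p^2+g_{tor}\}.
\]
By (i), we obtain a homotopy $\Phi_t$ defined on $A\cup K$. By (iii), $\Phi_1$ maps into the space $A'$ of metrics with a prescribed restriction to $U'$. By (ii), the map $\Phi_1:A\to A'$ attaches one fixed invariant metric on $U\setminus\operatorname{int}U'$, which is a cylinder near both ends. It is a homotopy equivalence by Lemma \ref{stretch}.

Suppose two based maps $S^i\to A$ are homotopic in $\R(M)$. Let $K$ contain the homotopy. The maps become homotopic in $A'$ after applying $\Phi_1$, so they are homotopic in $A$.

Now let $u:S^i\to\R(M)$ be based at $g\in A$, and let $K$ contain its image. There is a based map $u':S^i\to A$ with $\Phi_1u'\simeq\Phi_1u$ in $A'$. In $\pi_i(\R(M),g)$, both $u$ and $u'$ are obtained by transporting $\Phi_1u$ along the path $\Phi_t(g)$. So they are equal. The same arguments without base points apply to $\pi_0$. Thus $A\to\R(M)$ is a weak equivalence.

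For the remaining statements, replace $ds_p^2+g_{tor}$ by $g_{tor}+ds_m^2$.
\end{proof}

\section{Iterated loop space structures}

In this section $n\ge3$ and $k\ge2$, so $(0,n-1)$ is admissible. Theorem D says that capping a boundary sphere with a torpedo is a weak equivalence of spaces of metrics. In particular,
\begin{equation}\label{caps}
\R(S^{n-1}\times[0,1])\simeq\R(D^n)\simeq\R(S^n).
\end{equation}
The cylinder corresponds to the torpedo, and then to a double torpedo. The last is isotopic to the round metric: rescale it to have length $\pi$, and join its concave warping function linearly to $\sin r$.

Let $\D(j)$ be the space of $j$-tuples $c$ of maps $c_i(x)=\lambda_ix+v_i$, $\lambda_i>0$, which send $D^n$ to disjoint discs in its interior. We also include the identity in $\D(1)$. This is a model for the operad of little $n$-discs.

The cylinder $g_{cyl}=|x|^{-2}|dx|^2$ is invariant under dilations. Let $\PP(j)$ be the space of pairs $(c,g)$, where $c\in\D(j)$ and $g$ is a metric with $Ric_k>0$ on $\mathbb R^n\setminus\{v_1,\dots,v_j\}$ such that
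\[
g=g_{cyl}\ \text{ for }|x|\ge1,\qquad g=(c_i)_*g_{cyl}\ \text{ on }c_i(D^n).
\]
We use smooth convergence on compact sets. Define $(c,g)\circ_i(c',g')$ by composing the configurations and replacing $g$ on $c_i(D^n)$ by $(c_i)_*g'$. This makes $\PP$ an operad with identity $(\mathrm{id},g_{cyl})$, and $\PP\to\D$ is a map of operads. We regard $g_{tor}$ as a point of $\PP(0)=\R(D^n)$.

By isotopy extension, $\PP(j)\to\D(j)$ is a fibre bundle away from the identity. Its fibre over $c$ is the space $\R$ of the complement of the open little discs. Deleting the identities does not change the homotopy type of $\PP(1)$ or $\D(1)$, since we can shrink the little disc about its centre without altering $g$. So these fibres are the homotopy fibres.

\begin{lemma}\label{pants}
Every $c\in\D(j)$ has a lift $\Pi\in\PP(j)$ such that, for all $1\le i\le l$, the square
\begin{equation}\label{square}
\begin{array}{ccc}
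\PP(l)&\xrightarrow{\ \circ_i\Pi\ }&\PP(l+j-1)\\
\downarrow&&\downarrow\\
\D(l)&\xrightarrow{\ \circ_ic\ }&\D(l+j-1)
\end{array}
\end{equation}
is homotopy cartesian. We may take $\Pi(g_{tor},\dots,g_{tor})$ to be isotopic to $g_{tor}$.
\end{lemma}

\begin{proof}
For $j=0$ take $\Pi=g_{tor}$ and apply Theorem D. For $c=\mathrm{id}$ take the identity. Otherwise, capping all $j$ holes is a weak equivalence from the fibre over $c$ to $\R(D^n)$. So there is a lift $\Pi$ with $\Pi(g_{tor},\dots,g_{tor})$ isotopic to $g_{tor}$.

On fibres, follow $\circ_i\Pi$ by the weak equivalence which caps the $j$ new holes. The composite is homotopic to the weak equivalence $\circ_ig_{tor}$. Hence $\circ_i\Pi$ is a weak equivalence on fibres.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use two standard facts. First, if $\PP\to\D$ is a map of topological operads and every operation has a lift for which the squares \eqref{square} are homotopy cartesian, then the map of operadic nerves is equivalent to a coCartesian fibration \cite[2.4.1.10]{HTT}. Its fibre is then a $\D$-monoidal $\infty$-category \cite[2.1.2.13, 2.4.2.4]{HA}. Second, an $E_n$-monoid in $E_1$-spaces is an $E_{n+1}$-space \cite[5.1.2.2]{HA}.

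By Lemma \ref{pants} we obtain an $E_n$-monoidal $\infty$-category $\mathcal C$. It has one object, its unit. The endomorphism space of this object is the homotopy fibre of $\PP(1)\to\D(1)$, which is $\R(S^n)$ by \eqref{caps}.

The functor sending a pointed $\infty$-category to the $E_1$-space of endomorphisms of its base object preserves products. Applying it to $\mathcal C$ makes $\R(S^n)$ an $E_n$-monoid in $E_1$-spaces, and hence an $E_{n+1}$-space. The unit is the cylinder, which corresponds to the round component. The product is concatenation of metrics on the cylinder, that is, connected sum. By the Eckmann--Hilton argument it is homotopic to the tensor product, which on $\R(D^n)$ is $(g,g')\mapsto\Pi(g,g')$ for $\Pi\in\PP(2)$ as in Lemma \ref{pants}.
\end{proof}

\section{Infinite loop space structures}

We now assume the hypotheses of Theorem B. Put
\[
a=\lfloor n/2\rfloor,\qquad b=n-1-a\in\{a-1,a\}.
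\]
Then $b\ge2$, and both $(a,b)$ and $(b,a)$ are admissible. Indeed, either $k\ge a+2$, or $k\ge7$ and $|a-b|\le1$. We work with compactly generated spaces. Homotopy colimits are formed by the bar construction on singular complexes, which commutes with finite products.

\subsection{Framed manifolds modulo surgery}

A \emph{framing} will mean a stable trivialization of the tangent bundle. Put
\[
\Sigma=S^a\times S^b,\qquad F_+=S^a\times D^{b+1},\qquad F_-=D^{a+1}\times S^b .
\]
The trace $V$ of the surgery replacing $F_-$ by $F_+$ is a contractible cobordism which is a product along $\Sigma$. Fix a framing of $V$ that is constant in the product direction along $\Sigma$. It frames $F_+$ and $F_-$ with the same boundary values.

Let $P$ be a closed framed $(n-1)$-manifold. We define a category $\Y(P)$. An object is a compact $(a-1)$-connected $n$-manifold $X$ with an identification $\partial X=P\sqcup(I\times\Sigma)$, for some finite set $I$. We call the copies of $\Sigma$ \emph{sockets}.

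A morphism $X\to X'$ fills some of the sockets, each with $F_+$ or $F_-$, and gives a diffeomorphism from the result to $X'$. The diffeomorphism must be the identity on $P$ and, up to relabelling, on the other sockets. Morphism spaces carry the smooth topology. Filling attaches cells of dimension at least $a$, so it preserves $(a-1)$-connectedness.

Let $\Fr(X)$ be the space of framings of $X$ with the given boundary values, and put
\[
Y(P)=\hocolim_{X\in\Y(P)}\Fr(X).
\]
Let $\M(P)$ be the same construction on the subgroupoid of manifolds without sockets. It is the moduli space of framed $(a-1)$-connected manifolds with boundary $P$. Sorting objects by their sets of sockets gives
\begin{equation}\label{sockets}
Y(P)\simeq\hocolim_I\M\bigl(P\sqcup(I\times\Sigma)\bigr),
\end{equation}
where a morphism $I\to I'$ is an injection $I'\to I$ with a sign for each element outside its image.

Let $H:P\leadsto Q$ be a framed cobordism built on $P$ from handles of index at least $a$. Gluing on $H$ defines maps $\M(P)\to\M(Q)$ and $H_*:Y(P)\to Y(Q)$. Up to homotopy, they respect composition and depend only on $H$ up to diffeomorphism and homotopy of framings relative to the boundary. They are weak equivalences if $H$ is diffeomorphic to a product.

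\begin{proposition}\label{handles}
If all handles of $H$ have index at least $a+1$, then $H_*:Y(P)\to Y(Q)$ is a weak equivalence.
\end{proposition}

We need two lemmas. The first is the reason for introducing sockets.

\begin{lemma}\label{inverse}
If the framed cobordism $T:P'\leadsto P$ consists of one $a$-handle, then $T_*$ has a right homotopy inverse.
\end{lemma}

\begin{proof}
The reversed cobordism $\overline T:P\leadsto P'$ consists of one handle of index $b+1\ge a$, attached along some $S^b\times D^a\subset P$. After rounding corners, $T\times[0,1]$ is the trace of a surgery on $S^b\times D^{a+1}\subset P\times[0,1]$, and the result of the surgery is $\overline T\cup_{P'}T$. So there is a cobordism $C:P\leadsto P\sqcup\Sigma$ with
\[
C\cup F_-\cong P\times[0,1],\qquad C\cup F_+\cong\overline T\cup_{P'}T .
\]
The framing of $T$ frames this trace, and hence frames $\overline T$. As $V$ is contractible, we may deform the framing of the trace to be standard on $V$ and constant in the trace direction over $C$, after reparametrizing by a reflection if necessary. Both identifications then respect framings up to homotopy.

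For $X\in\Y(P)$, the manifold $X\cup C$ is obtained from $X\cup(P\times[0,1])$ by removing a neighbourhood of a sphere of codimension $a+1$. It is therefore $(a-1)$-connected, and $X\mapsto X\cup C$ is an endofunctor of $\Y(P)$. The two ways of filling the new socket are natural transformations, compatible with framings. Hence $T_*\overline T_*\simeq(P\times[0,1])_*\simeq\mathrm{id}$.
\end{proof}

Now let $H:P\leadsto Q$ consist of one handle of index $\kappa\ge a+1$. Seen from $Q$, this is a $d$-handle $D^d\times D^\kappa$, where $d=n-\kappa\le b$. Choose disjoint discs $B_0,B_1,\dots$ in the interior of $D^\kappa$, with centres in order along a line.

For a finite nonempty set $J\subset\mathbb N$, let $H_J\subset H$ be the union of a collar of $Q$ with the handles $D^d\times B_t$, $t\in J$. We straighten corners once and for all, separately for each $t$. Then $H_J$ is a cobordism $Q_J\leadsto Q$, framed as a subset of $H$. Gluing back the handles indexed by $J\setminus J'$ gives compatible maps $\M(Q_J)\to\M(Q_{J'})\to\M(Q)$ for $J'\subset J$, and likewise for $Y$.

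\begin{lemma}\label{resolve}
The map $\hocolim_JY(Q_J)\to Y(Q)$ is a weak equivalence.
\end{lemma}

\begin{proof}
By \eqref{sockets} it suffices to prove this for $\M$, with any number of sockets added to $Q$. Fix a point $(X,\ell)$ of $\M(Q)$, where $\ell$ is the framing.

By isotopy extension, the homotopy fibre of $\M(Q_J)\to\M(Q)$ over this point is the space of the following data. For each $t\in J$ we have an embedding $D^d\times B_t\to X$ extending the given embedding of $S^{d-1}\times B_t$ in $Q$. We also have a homotopy, relative to $S^{d-1}\times B_t$, from the pullback of $\ell$ to the framing of the handle. The embeddings must be disjoint. Their complement is automatically $(a-1)$-connected, since the cores have codimension $\kappa\ge a+1$.

By uniqueness of tubular neighbourhoods, we may replace each embedding by its core with a normal trivialization, and require only that the cores be disjoint. Let $L_i$ be the union of the resulting spaces over all $J$ with $i+1$ elements. The homotopy fibre of the map in the lemma is the realization of the semi-simplicial space $L_\bullet$.

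The space $L_i$ is the open subset of $L_0^{i+1}$ consisting of the tuples whose ordered pairs all lie in $L_1$. By \cite[Theorem 6.2]{GRW1}, such a flag complex has weakly contractible realization provided that, for every finite and possibly empty set of vertices $v_j$, there is a vertex $v$ with all $(v_j,v)\in L_1$.

To find $v$, choose $t$ larger than the indices of the $v_j$. The attaching sphere of $D^d\times B_t$ is nullhomotopic in $X$, as $d-1\le a-1$. Since $2d<n$, it bounds an embedded disc disjoint from the given cores. The framing $\ell$ and the framing of the handle give a stable trivialization of the normal bundle of this disc. On the boundary it comes from the given actual trivialization. The obstruction to deforming it to an actual trivialization relative to the boundary lies in $\pi_d(O,O(\kappa))$, which vanishes because $d<\kappa$. This provides both the normal trivialization and the homotopy of framings.
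\end{proof}

\begin{proof}[Proof of Proposition \ref{handles}]
We may assume that $H$ has one handle, and we use induction on its index $\kappa\ge a+1$.

Let $|J|\ge2$ and $t\in J$, and consider the $\kappa$-handle $H':Q_J\leadsto Q_{J\setminus\{t\}}$. Choose $t'\in J$ adjacent to $t$ in the order on $J$, and join $B_t$ to $B_{t'}$ by a thin tube in $D^\kappa$. The product of this tube with $D^d$ is a $(d+1)$-handle attached to $H_J$, and it cancels $D^d\times B_t$.

Read in the other direction, this is a cobordism $T:Q'\leadsto Q_J$ with one handle of index $\kappa-1$, such that $T\cup H'$ is a product. It is framed as a subset of $H$. So $H'_*T_*$ is a weak equivalence.

If $\kappa-1\ge a+1$, then $T_*$ is a weak equivalence by induction. If $\kappa-1=a$, then $T_*$ has a left homotopy inverse by what we have just shown and a right homotopy inverse by Lemma \ref{inverse}. In either case $T_*$, and hence $H'_*$, is a weak equivalence.

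Thus all maps in the diagram $J\mapsto Y(Q_J)$ are weak equivalences. The indexing poset is contractible, so by Lemma \ref{resolve} the map $Y(Q_{\{0\}})\to Y(Q)$ is a weak equivalence. Finally, $H$ differs from $H_{\{0\}}$ by a product cobordism.
\end{proof}

\subsection{Constructing the operad action}

Let $P_j$ consist of $j$ incoming copies and one outgoing copy of $S^{n-1}$, each framed as the boundary of $D^n\subset\mathbb R^n$. Put $Y_j=Y(P_j)$. Equip $F_\pm$ with the products of a round metric and a torpedo. Extension by these metrics makes $X\mapsto\R(X)$ a functor on $\Y(P_j)$. By Theorem D, it sends every morphism to a weak equivalence. Define
\[
\OO(j)=\hocolim_{X\in\Y(P_j)}\Fr(X)\times\R(X).
\]

Gluing an outgoing sphere to an incoming one preserves $(a-1)$-connectedness and defines compositions $\circ_i$. To make them strictly associative and equivariant, replace each $\Y(P_j)$ by the equivalent category whose objects are formal composites. These are planar trees with numbered leaves and with vertices labelled by manifolds, and the morphisms are those between the glued manifolds.

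Then $\OO$ and $\{Y_j\}$ are \emph{operads without identity}: they have all the structure of an operad except an identity operation. Forgetting metrics gives a map of $\OO$-algebras
\[
A:=\OO(0)\longrightarrow Y_0 .
\]
Let $x_0\in A$ be the standard framed disc with the torpedo metric.

\begin{lemma}\label{fibres}
The homotopy fibre of $\OO(j)\to Y_j$ over a framed manifold $X$ is $\R(X)$. The map $\OO(j)\to A$, $o\mapsto o(x_0,\dots,x_0)$, is a weak equivalence for every $j$.
\end{lemma}

\begin{proof}
The first statement holds because $\R$ sends all morphisms to weak equivalences; see \cite[Proposition 1.6]{Se}. The map in the second statement covers the map $Y_j\to Y_0$ which attaches $j$ handles of index $n$. That map is a weak equivalence by Proposition \ref{handles}. On fibres we cap $j$ spheres with torpedoes, which is a weak equivalence by Theorem D.
\end{proof}

The next lemma deals with the missing identity.

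\begin{lemma}\label{noid}
Let $\E$ be an operad without identity whose spaces are all weakly contractible. Let $Z$ be an $\E$-algebra on which $\E(1)$ acts by weak equivalences. Then $Z$ is an $E_\infty$-space, with unit and product induced by $\E(0)$ and $\E(2)$.
\end{lemma}

\begin{proof}
Define a category $\mathcal C$ whose objects are finite sequences $\mathbf t=(t_i)$ of natural numbers. A morphism $(t_i)\to(t'_l)$ is a map $f$ of index sets together with, for each $l$, one of the following:
\begin{itemize}
\item a formal identity, allowed if $f^{-1}(l)=\{i\}$ and $t_i=t'_l$;
\item an operation of $\E$ with inputs $f^{-1}(l)$, allowed if $t'_l>t_i$ for all $i\in f^{-1}(l)$.
\end{itemize}
Concatenation makes $\mathcal C$ symmetric monoidal. Sending a sequence of length $j$ to $Z^j$ defines a symmetric monoidal functor. Its homotopy colimit is the classifying space of a symmetric monoidal topological category, and so is an $E_\infty$-space \cite{Se}.

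The full subcategory of one-term sequences is equivalent to the poset $\mathbb N$. For any $\mathbf t$, the space of morphisms $\mathbf t\to(t')$ is weakly contractible for $t'$ in a final segment of $\mathbb N$, and empty otherwise. So this subcategory is homotopy cofinal. The homotopy colimit is therefore the telescope of $Z\to Z\to\cdots$, which is weakly equivalent to $Z$.

Each map in the telescope is both a weak equivalence and a homotopy idempotent, so it is the identity in the homotopy category. The morphisms $\emptyset\to(0)$ and $(0,0)\to(1)$ then identify the unit and the product.
\end{proof}

\begin{proof}[Proof of Theorem B]
We pass to the operations which preserve $x_0$ up to a specified homotopy, using the endomorphism operad of a map as in \cite{Re}. Let $\widetilde A$ be the space of paths in $A$ starting at $x_0$, and let $\pi:\widetilde A\to A$ be the endpoint fibration. Put
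\[
\E(j)=\bigl\{(o,\varphi)\in\OO(j)\times\operatorname{Map}(\widetilde A^j,\widetilde A)\ :\ \pi\circ\varphi=o\circ\pi^j\bigr\}.
\]
This is an operad without identity. It acts on $\widetilde A$, $A$ and $Y_0$, and the maps $\widetilde A\to A\to Y_0$ are equivariant.

Since $\pi$ is a fibration and $\widetilde A$ is contractible, $\E(j)$ is the homotopy fibre of the map $\OO(j)\to\operatorname{Map}(\widetilde A^j,A)\simeq A$. This map is $o\mapsto o(x_0,\dots,x_0)$, so $\E(j)$ is weakly contractible by Lemma \ref{fibres}.

Let $Z$ be the homotopy pullback of $\widetilde A\to Y_0\leftarrow A$. It is an $\E$-algebra, and by Lemma \ref{fibres} and \eqref{caps},
\[
Z\simeq\R(D^n)\simeq\R(S^n).
\]
If $(o,\varphi)\in\E(1)$, then $o(x_0)$ lies in the component of $x_0$. By Lemma \ref{fibres}, $o$ lies in the component of the standard cylinder. The cylinder acts by weak equivalences on $Y_0$ and on the fibres of $A\to Y_0$, hence on $A$ and on $Z$. Lemma \ref{noid} now shows that $\R(S^n)$ is an $E_\infty$-space.

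The unit is $g_{tor}$, which corresponds to the round component. To compute the product, let $o$ be a disc with two holes, with its Euclidean framing and the metric $\Pi$ of Lemma \ref{pants}. An isotopy from $g_{tor}$ to $\Pi(g_{tor},g_{tor})$ lifts $o$ to $\E(2)$. The resulting product on $\R(D^n)$ is $(g,g')\mapsto\Pi(g,g')$, as in Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary C]
Apply the recognition principle to Theorems A and B.
\end{proof}

\subsection{The remaining cases}\label{remaining}

Sections 3 and 4 use curvature only through Section 2, so a better surgery theorem would improve Theorem B. However, apart from the case of equality, admissibility is sharp for invariant necks in thin tubes.

Suppose that $p\ge k-1$ and $4(k-1)(p-1)>(k-2)^2m$. For an invariant metric, with $s$ increasing towards $N$, put
\[
u=h',\qquad v=-hf'/f,\qquad w=mv-(p+k-1)u .
\]
Then \eqref{warp} gives
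\[
h^2\bigl(\Ric_s+(k-1)\Ric_x\bigr)=hw'+(k-1)(p-1)-q(u,v),
\]
where the form
\[
q(u,v)=(k-1)(p-1)u^2-(k-2)muv+mv^2
\]
is positive definite. So $Ric_k>0$ forces $w'>0$ whenever $w$ exceeds a constant depending only on $k,p,m$. For a smooth invariant metric, $w\to\infty$ at $N$, whereas $w=0$ on a cylinder. Hence no invariant modification with $Ric_k>0$ inside a sufficiently thin tube contains a cylinder. For $k\le6$ and large $n$, this rules out such necks in the middle dimension. It does not rule out necks with less symmetry, and the examples of \cite{CZ} show that breaking the symmetry of the sphere factor can create positivity.

Finally, we do not know whether every component of $\kRP(S^n)$ is invertible. Whenever that holds, Theorems A and B make the entire space an $(n+1)$-fold loop space or an infinite loop space, respectively.

\end{document}
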